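\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform embeddings into spaces close to $L^1$]{Uniform embeddings
into complex uniformly convex spaces arbitrarily close to $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega(n)$ tend to infinity, however slowly. We show that every metric
space embeds uniformly (that is, coarsely) into a complex uniformly convex
Banach space whose $n$-dimensional subspaces are, for large $n$,
$\omega(n)$-isomorphic to subspaces of $L^1$. For a space of bounded geometry
the target is reflexive, and every countable group has a metrically proper
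affine isometric action on such a reflexive space. For the embedding theorem,
$\omega$ cannot be bounded, $L^1$ cannot be replaced by any space of nontrivial
type, and complex uniform convexity cannot be replaced by the usual one.
\end{abstract}

\maketitle

\section*{Introduction}

Yu proved the Novikov conjecture for a large class of groups by using a
uniform embedding into Hilbert space \cite{yu}. Some groups have no such
embedding, and this raised the question of how good a Banach space can be if
it is to receive an arbitrary group. Brown and Guentner showed that
reflexivity is always attainable, both for embeddings of bounded geometry
spaces and for proper affine actions of countable groups \cite{bg}. Their
target $\oplus\, l^{p_n}$, with $p_n\to\infty$, contains almost isometric
copies of all finite-dimensional spaces, so it has no useful local geometry.

There are two classical limits to any improvement. Lafforgue constructed
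expanders which embed uniformly into no space of nontrivial type, and hence
into no uniformly convex space \cite{laf}. Among spaces of trivial type the
smallest, from the local point of view, is $L^1$. But no expander embeds
uniformly into $L^1$, or into any Banach lattice of finite cotype (see
\cite{oz}). Whether finite cotype alone is an obstruction was settled only
recently, when Cheng and Liu showed that every metric space embeds uniformly
into a space of finite cotype \cite{cl}. Their targets are Lipschitz-free
spaces, which are not reflexive.

In this note we show that one can come arbitrarily close to both limits, and
that reflexivity and equivariance need not be given up. To measure the
distance from a complex Banach space $E$ to $L^1$, let $\lambda_E(n)$ be the
infimum of the constants $C$ with the following property: for every subspace
$F\subset E$ of dimension at most $n$ there is a linear contraction $U$ from
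$E$ into an $L^1$-space such that $\|x\|\le C\|Ux\|$ for all $x\in F$. In
particular $F$ is then $C$-isomorphic to a subspace of $L^1$.

\begin{theorem}\label{thm:metric}
Let $X$ be a metric space and let $\omega(n)\to\infty$. There is a uniform
embedding of $X$ into a complex Banach space $E$ with the following
properties.
\begin{enumerate}[\upshape(a)]
\item $\lambda_E(n)\le\omega(n)$ for all sufficiently large $n$.
\item For every $r>2$ there is $c_r>0$, depending only on $r$, such that every
polynomial $\phi:\C\to E$ satisfies
\[
 \bigl(\|\phi(0)\|^r+c_r\|\phi'(0)\|^r\bigr)^{1/r}
 \le \frac1{2\pi}\int_0^{2\pi}\|\phi(e^{i\theta})\|\,d\theta .
\]
\end{enumerate}
If $X$ has bounded geometry, then $E$ can be taken separable and reflexive.
\end{theorem}

Property (b) is uniform Hardy convexity, in the sense of \cite{hp,xu}. For
$\phi(z)=x+zy$ it is uniform PL-convexity \cite{dgt}, which is uniform
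convexity with the two points $x\pm y$ replaced by the circle
$x+e^{i\theta}y$. So Lafforgue's obstruction disappears when uniform convexity
is understood in the complex sense. Property (b) implies cotype $r$
\cite{dgt} and is strictly stronger. Taking for $X$ a net in $c_0$ gives one
separable space satisfying (a) and (b) which receives all separable metric
spaces. This strengthens the large scale part of the theorem of Cheng and Liu.
(Their embeddings also respect small distances; ours do not.)

For groups the embedding can be made equivariant.

\begin{theorem}\label{thm:group}
Let $\Gamma$ be a countable discrete group and let $\omega(n)\to\infty$. Then
$\Gamma$ has a metrically proper affine isometric action on a separable
reflexive complex Banach space satisfying \textup{(a)} and \textup{(b)}.
\end{theorem}

The function $\omega$ cannot be bounded, because the Poincar\'e inequality for
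$L^1$-valued functions on an expander would then pass to $E$. Together with
Lafforgue's theorem, Theorem~\ref{thm:metric} also determines exactly which
spaces can take the place of $L^1$.

\begin{corollary}\label{cor}
For a real Banach space $Y$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $Y$ has no type greater than $1$.
\item Whenever $\omega(n)\to\infty$, every bounded geometry metric space
embeds uniformly into a reflexive space whose $n$-dimensional subspaces are,
for large $n$, $\omega(n)$-isomorphic to subspaces of $Y$.
\end{enumerate}
\end{corollary}

These results give no new case of the Novikov conjecture. A space which
uniformly contains expanders fails Property (H) of Kasparov and Yu
\cite{braga}, so their method does not apply to universal targets. Nor do we
settle the nonlinear form of the question, raised in \cite{emn}: whether every
bounded geometry space embeds uniformly into a CAT(0) space.

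The construction draws on several sources. We use the tent functions and large
exponents of \cite{bg}, but in the dual space. Norms obtained by summing over
scales go back to Kalton's work on Lipschitz-free spaces \cite{kal}. From
\cite{cl} we take the idea that applying a nonlinear map to finitely many
Lipschitz functions costs only a change of scale. Cheng and Liu use a Riesz
product to prove the cotype inequality. We use a partition of unity, which
produces an operator into $l^1$. The use of a Tsirelson-type sum to stay close
to a classical space follows Johnson \cite{j1,j2}.

Section~1 fixes notation and prepares the direct sum. Section~2 constructs the
summands and proves Theorem~\ref{thm:metric} and Corollary~\ref{cor}.
Section~3 treats groups.

\section{Notation and Preliminary Facts}

A map $\Phi$ from a metric space $X$ to a Banach space is a \emph{uniform
embedding} if
\[
 \rho_-(d(x,y))\le\|\Phi(x)-\Phi(y)\|\le\rho_+(d(x,y))\qquad(x,y\in X)
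\]
for some non-decreasing real functions $\rho_\pm$ tending to infinity. We say
that $X$ has \emph{bounded geometry} if, for each radius, the balls of that
radius have uniformly bounded cardinality. Integrals over the circle $\T$ are
taken with respect to normalized arc length.

An \emph{$L^1$-seminorm} on a complex vector space is a function
$S(x)=\|Ux\|$, where $U$ is a linear map into a complex $L^1$-space. A
pointwise convergent sum of $L^1$-seminorms is again one. We use two standard
facts about them.

First, the norm of $l^p$ is an $L^1$-seminorm for $1\le p\le2$. For $p>1$ one
sends the unit vectors to independent rotation invariant $p$-stable complex
random variables.

Second, if $S$ is an $L^1$-seminorm and $\phi$ is a vector-valued polynomial,
then
\begin{equation}\label{eq:carleman}
 \Bigl(S(\phi(0))^2+\tfrac12S(\phi'(0))^2\Bigr)^{1/2}\le\int_\T S(\phi).
\end{equation}
For a scalar polynomial $h=\sum a_kz^k$ this follows from Carleman's
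inequality $\sum|a_k|^2/(k+1)\le(\int_\T|h|)^2$ (see \cite{vu}). The general
case follows by Fubini's theorem and Minkowski's inequality.

By a \emph{sequence space} we mean a real Banach space $Z$ with a normalized
$1$-unconditional basis $(e_m)$. Given Banach spaces $E_m$, we write
$(\oplus E_m)_Z$ for the space of sequences $x=(x_m)$ with $x_m\in E_m$ and
$(\|x_m\|)\in Z$, normed by $\|x\|=\|(\|x_m\|)\|_Z$. It is reflexive if $Z$
and all the $E_m$ are.

\begin{lemma}\label{lem:Z}
There is an absolute constant $A$ with the following property. For every
non-decreasing unbounded $\kappa:\N\to[1,\infty)$ there is a reflexive
sequence space $Z$ such that
\begin{enumerate}[\upshape(1)]
\item $\sum_{i=1}^N\|z_i\|\le A\kappa(N)\,\|\sum_{i=1}^Nz_i\|$ whenever
$z_1,\dots,z_N$ have disjoint supports;
\item $(\|z\|^r+\|w\|^r)^{1/r}\le\|(|z|^r+|w|^r)^{1/r}\|$ for all $z,w\in Z$
and $r\ge2$.
\end{enumerate}
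\end{lemma}

\begin{proof}
We may assume that $\kappa(N)\le1+\log N$. Johnson's modification of
Tsirelson's space (\cite{j1}, \cite[Chapter~V]{cs}) is a reflexive sequence
space, with basis $(t_k)$, in which
\[
 \sum_{i=1}^N\|z_i\|\le A_0\Bigl\|\sum_{i=1}^Nz_i\Bigr\|
\]
for disjointly supported $z_1,\dots,z_N$ in the closed span of
$\{t_k:k>N\}$. Here $A_0$ is absolute. Choose $k_1<k_2<\cdots$ with
$\kappa(k_m)\ge m$, and let $Z$ be the closed span of the $t_{k_m}$. At most
$\kappa(N)$ of the $k_m$ are $\le N$. Estimating these coordinates one at a
time gives (1) with $A=A_0+1$.

If the $z_i$ are arranged by decreasing norm, it follows that
\[
 j\|z_j\|\le(A_0+1)(1+\log j)\Bigl\|\sum_iz_i\Bigr\|.
\]
Hence $Z$ satisfies a lower $\frac32$-estimate with an absolute constant. A
lattice with a lower $\frac32$-estimate is $2$-concave
\cite[Theorem~1.f.7]{lt}. It therefore has an equivalent lattice norm whose
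$2$-concavity constant is $1$ \cite[Proposition~1.d.8]{lt}, and here the
equivalence constant is absolute. The $r$-concavity constant of the new norm
is then $1$ for all $r\ge2$ \cite[Proposition~1.d.5]{lt}, which gives (2).
Finally, we enlarge $A$ and normalize the basis.
\end{proof}

\begin{lemma}\label{lem:sum}
There are integers $N(1)<N(2)<\cdots$ such that, for $\kappa$ and $Z$ as in
Lemma~\ref{lem:Z}, every sum $E=(\oplus E_m)_Z$ satisfies
\[
 \lambda_E(n)\le2A\,\kappa(N(n))\,\sup_m\lambda_{E_m}(n).
\]
\end{lemma}

\begin{proof}
The seminorms on $\C^n$ dominated by $\|\cdot\|_\infty$ form a compact set for
uniform convergence on the unit ball. Divide this set into $N=N(n)$ classes,
some possibly empty, so that any two members of a class differ by at most
$\|\cdot\|_\infty/2n$.

Let $F\subset E$ have dimension at most $n$. Take an Auerbach basis of $F$,
padded with zeros if necessary. This gives vectors $x^1,\dots,x^n\in F$ of
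norm at most $1$ such that each $x\in F$ can be written $x=\sum c_jx^j$ with
$\|c\|_\infty\le\|x\|$. Put $\sigma_m=\sum_j\|x^j_m\|$, so that
$\|\sigma\|_Z\le n$. When $\sigma_m>0$ let
\[
 \tau_m(c)=\sigma_m^{-1}\Bigl\|\sum_jc_jx^j_m\Bigr\|.
\]
Partition the support of $\sigma$ into at most $N$ nonempty sets $I_\nu$,
according to the class of $\tau_m$, and put
$\tau^\nu(c)=\inf_{m\in I_\nu}\tau_m(c)$. For $x=\sum c_jx^j$ as above and
$m\in I_\nu$ we have
\[
 \sigma_m\tau^\nu(c)\le\|x_m\|\le\sigma_m\tau^\nu(c)+\sigma_m\|x\|/2n.
\]
The second inequality gives
\begin{equation}\label{eq:classes}
 \|x\|\le2\sum_\nu\tau^\nu(c)\,\|\sigma1_{I_\nu}\|_Z .
\end{equation}

Choose positive functionals $a^\nu\in Z^*$ of norm one, supported on $I_\nu$,
with $\langle a^\nu,\sigma\rangle=\|\sigma1_{I_\nu}\|_Z$. By
Lemma~\ref{lem:Z}(1), their sum $a=(a_m)$ has norm at most $A\kappa(N)$. By
\eqref{eq:classes}, $\sum_ma_m\|x_m\|\ge\|x\|/2$ for $x\in F$.

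Let $\Lambda>\sup_m\lambda_{E_m}(n)$. For each $m$ there is an $L^1$-seminorm
$S_m\le\|\cdot\|$ on $E_m$ with $S_m(x_m)\ge\|x_m\|/\Lambda$ for all $x\in F$.
Then
\[
 S(x)=\frac1{A\kappa(N)}\sum_ma_mS_m(x_m)
\]
is an $L^1$-seminorm on $E$. It is dominated by the norm, and
$S(x)\ge\|x\|/(2A\kappa(N)\Lambda)$ on $F$.
\end{proof}

The last fact we need is a homogeneous partition of unity.

\begin{lemma}\label{lem:partition}
Let $N\in\N$ and $\delta>0$. There are a constant $L\ge1$, finitely many
vectors $u_a\in\C^N$ with $\|u_a\|_\infty\le1$, and functions
$\psi_a:\C^N\to[0,\infty)$ such that, for all $v,w\in\C^N$,
\begin{gather*}
 v=\sum_a\psi_a(v)u_a,\qquad \sum_a\psi_a(v)\le(1+\delta)\|v\|_\infty,\\
 \sum_a|\psi_a(v)-\psi_a(w)|\le L\|v-w\|_\infty .
\end{gather*}
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of $\|\cdot\|_\infty$. Choose a convex polytope
$Q\subset\C^N=\R^{2N}$ with $(1+\delta)^{-1}B\subset Q\subset B$. Triangulate
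its boundary, and let the $u_a$ be the vertices. The cones over the simplices
cover $\C^N$. A point $v$ of such a cone is a unique non-negative combination
of the vertices of the simplex. Let $\psi_a(v)$ be the coefficient of $u_a$,
taken to be zero for the other vertices. The $\psi_a$ are continuous and
piecewise linear with finitely many pieces, hence Lipschitz. Their sum is the
Minkowski functional of $Q$.
\end{proof}

\section{Metric Space Case}

Fix a metric space $X$ and an integer $m\ge1$. For $f:X\to\C$ let $\nabla f$
be the function $f(x)-f(y)$ on the set of pairs $\{(x,y):d(x,y)\le m\}$. Let
$2\le q\le\infty$ and $1/p+1/q=1$. For $R>0$ we define a seminorm on $l^p(X)$
by
\[
 P_R(\mu)=\sup\bigl\{\,|\langle\mu,f\rangle| :
 \|f\|_q\le1,\ \|\nabla f\|_q\le1/R\,\bigr\},
\]
where $\langle\mu,f\rangle=\sum_x\mu(x)f(x)$. Clearly $P_R\le\|\cdot\|_p$.

The main point is that, on a subspace of given dimension, an $L^1$-seminorm
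fits between two of these seminorms whose scales are in a fixed ratio.

\begin{lemma}\label{lem:key}
Let $n\in\N$ and $0<\eps<1$. There are finite constants $L\ge1$ and $q_0\ge2$,
depending only on $n$ and $\eps$, with the following property. If
$q_0\le q\le\infty$, if $R>0$, and if $F\subset l^p(X)$ has dimension at most
$n$, then there is an $L^1$-seminorm $S$ on $l^p(X)$ such that
\[
 S\le P_R\ \text{ on } l^p(X),\qquad S\ge(1-\eps)P_{LR}\ \text{ on }F.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(1-2\delta)(1+\delta)^{-2}\ge1-\eps$, and an integer
$N\ge(1+2/\delta)^{2n}$. Take $L$, $u_a$ and $\psi_a$ from
Lemma~\ref{lem:partition}, and choose $q_0\ge2$ with $N^{1/q_0}\le1+\delta$.

If $P_{LR}$ vanishes on $F$ we take $S=0$. Otherwise, the set
$\{\mu\in F:P_{LR}(\mu)=1\}$ has a $\delta$-net $\mu_1,\dots,\mu_N$ for the
seminorm $P_{LR}$, with repetitions allowed. Pick functions $f_i$ with
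\[
 \|f_i\|_q\le1,\qquad\|\nabla f_i\|_q\le1/(LR),\qquad
 |\langle\mu_i,f_i\rangle|\ge1-\delta.
\]
Then
\begin{equation}\label{eq:net}
 \max_i|\langle\mu,f_i\rangle|\ge(1-2\delta)P_{LR}(\mu)\qquad(\mu\in F).
\end{equation}
Put $g_a(x)=\psi_a(f_1(x),\dots,f_N(x))$. Since
$0\le g_a\le(1+\delta)\max_i|f_i|$, these functions belong to $l^q(X)$. Define
an $L^1$-seminorm by
\[
 S(\mu)=(1+\delta)^{-2}\sum_a|\langle\mu,g_a\rangle| .
\]

Given $\mu\in l^p(X)$, there are scalars $\zeta_a$ of modulus one such that
$S(\mu)=\langle\mu,g\rangle$ for $g=(1+\delta)^{-2}\sum_a\zeta_ag_a$. By
Lemma~\ref{lem:partition} we have, pointwise,
\[
 |g|\le\frac{\max_i|f_i|}{1+\delta},\qquad
 |\nabla g|\le\frac{L\max_i|\nabla f_i|}{1+\delta}.
\]
The $l^q$-norm of a maximum of $N$ functions is at most $N^{1/q}\le1+\delta$
times the largest of their norms. So $\|g\|_q\le1$ and $\|\nabla g\|_q\le1/R$,
and hence $S(\mu)\le P_R(\mu)$.

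On the other hand $f_i=\sum_au_a(i)\,g_a$ with $|u_a(i)|\le1$. Thus
$|\langle\mu,f_i\rangle|\le(1+\delta)^2S(\mu)$ for each $i$, and the lower
bound follows from \eqref{eq:net}.
\end{proof}

Averaging over a long range of scales makes the change from $R$ to $LR$
negligible. We write $\delta_x$ for the unit mass at $x$.

\begin{lemma}\label{lem:block}
Let $X$ be a metric space, let $m\ge1$ and $n\ge2$, and put $\eta=2^{-m}$ and
$\eps=4^{-m^2}$. There are $p\in[1,2]$, $D>0$ and a norm $\|\cdot\|$ on
$l^p(X)$, invariant under the isometry group of $X$, such that
\begin{enumerate}[\upshape(1)]
\item $\eta\|\mu\|_p\le\|\mu\|\le2\|\mu\|_p$ for all $\mu$;
\item for each subspace $F$ of dimension at most $n$ there is an
$L^1$-seminorm $S\le\|\cdot\|$ on $l^p(X)$ with $S\ge(1-2\eps)\|\cdot\|$ on
$F$;
\item $\|\delta_x-\delta_y\|\le3\eta$ if $d(x,y)\le m$;
\item $\|\delta_x-\delta_y\|\ge1/2$ if $d(x,y)\ge D$.
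\end{enumerate}
If $X$ has bounded geometry, then we may take $p>1$.
\end{lemma}

\begin{proof}
Take $L$ and $q_0$ from Lemma~\ref{lem:key}, and put
\[
 K=\frac1{\eta\eps},\qquad R_k=\frac{L^k}{\eta}\quad(0\le k\le K),\qquad
 D=mR_K .
\]
None of these numbers depends on $q$. The tent function
\[
 h_x(z)=\max\{0,\,1-d(x,z)/D\}
\]
satisfies $\|h_x\|_\infty\le1$ and $\|\nabla h_x\|_\infty\le1/R_K$. If $X$ has
bounded geometry, the supports of $h_x$ and $\nabla h_x$ have at most $\beta$
elements, with $\beta$ independent of $x$. In that case we choose a finite
$q\ge q_0$ with $\beta^{1/q}\le2$. For general $X$ we take $q=\infty$. Either
way,
\begin{equation}\label{eq:tent}
 \|h_x/2\|_q\le1,\qquad\|\nabla h_x/2\|_q\le1/R_K .
\end{equation}

Define
\[
 \|\mu\|=\eta\|\mu\|_p+\frac1K\sum_{k=1}^KP_{R_k}(\mu).
\]
An isometry of $X$ onto itself permutes the pairs at distance at most $m$, so
it preserves this norm. Condition (1) is clear. If $d(x,y)\le m$, then
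$P_{R_k}(\delta_x-\delta_y)\le1/R_k\le\eta$, which gives (3). If
$d(x,y)\ge D$, then $\langle\delta_x-\delta_y,h_x\rangle=1$, and (4) follows
from \eqref{eq:tent}.

For (2), Lemma~\ref{lem:key} provides $L^1$-seminorms $S_1,\dots,S_K$ with
$S_k\le P_{R_{k-1}}$ everywhere and $S_k\ge(1-\eps)P_{R_k}$ on $F$. The
$L^1$-seminorm
\[
 S'=\eta\|\cdot\|_p+\frac1K\sum_{k=1}^KS_k
\]
is at least $(1-\eps)\|\cdot\|$ on $F$. For every $\mu\in l^p(X)$,
\[
 S'(\mu)\le\|\mu\|+\frac1KP_{R_0}(\mu)
 \le\|\mu\|+\eps\eta\|\mu\|_p\le(1+\eps)\|\mu\| .
\]
So $S=S'/(1+\eps)$ has the required properties.
\end{proof}

Condition (2) gives convexity up to an error of order $\eps$. For
perturbations too small to be detected in this way we use the term
$\eta\|\cdot\|_p$. This works because $\eps$ is so much smaller than $\eta$.

\begin{lemma}\label{lem:convex}
The norm constructed in Lemma~\ref{lem:block} satisfies \textup{(b)}, with
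constants $c_r$ independent of $X$, $m$ and $n$.
\end{lemma}

\begin{proof}
Normalize $\phi$ so that $\int_\T\|\phi\|=1$, and put $u=\phi(0)$ and
$v=\phi'(0)$. Then $\|u\|\le1$, so it is enough to prove that
$1-\|u\|^2\ge c_r\|v\|^r$.

\smallskip
\noindent\emph{Case $\|v\|^2\ge48\eps$.} Apply Lemma~\ref{lem:block}(2) to the
span of $u$ and $v$, and then use \eqref{eq:carleman}. Since $\eps\le1/4$, we
get
\[
 \|u\|^2+\tfrac12\|v\|^2\le(1-2\eps)^{-2}\le1+12\eps\le1+\tfrac14\|v\|^2 .
\]
Also $\|v\|\le1$, so $1-\|u\|^2\ge\|v\|^r/4$.

\smallskip
\noindent\emph{Case $\|v\|^2<48\eps$.} Write the norm as $S_0+P$, where
$S_0=\eta\|\cdot\|_p$ and $P$ is a seminorm. Put
\[
 a=S_0(u),\qquad b=S_0(v),\qquad s=(a^2+b^2/2)^{1/2}.
\]
We have $\int_\T S_0(\phi)\ge s$ by \eqref{eq:carleman}, and
$\int_\T P(\phi)\ge P(u)$ by convexity. Hence $s+P(u)\le1$. In particular
$a\le s\le1$. Lemma~\ref{lem:block}(1) gives $b\ge\eta\|v\|/2$, and so
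\[
 1-\|u\|^2\ge1-\|u\|\ge s-a=\frac{b^2}{2(s+a)}\ge\frac{4^{-m}\|v\|^2}{16}.
\]
In this case $\|v\|<7\cdot2^{-m^2}$. Since $4^m2^{-(r-2)m^2}$ is bounded as a
function of $m$, the right side is at least $c_r\|v\|^r$ for some $c_r>0$
depending only on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
We may assume that $\omega$ is non-decreasing and at least $4$. For each $m$
choose $n_m\ge2$ with $\omega(n_m)\ge4^{m+1}$. Let $E_m$ be the space given by
Lemma~\ref{lem:block} for $m$ and $n_m$, and let $D_m$ be the corresponding
distance. For $n\le n_m$, condition (2) of that lemma gives
$\lambda_{E_m}(n)\le2$. For every $n$, condition (1) gives
$\lambda_{E_m}(n)\le2^{m+1}$. Therefore
\[
 \lambda_{E_m}(n)\le\omega(n)^{1/2}\qquad\text{for all $m$ and $n$.}
\]
Choose a non-decreasing unbounded $\kappa\ge1$ with
$\kappa(N(n))=\omega(n)^{1/4}$. Take $Z$ from Lemma~\ref{lem:Z}, and set
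$E=(\oplus E_m)_Z$. By Lemma~\ref{lem:sum},
$\lambda_E(n)\le2A\,\omega(n)^{3/4}$, which proves (a). If $X$ has bounded
geometry, then it is countable and each $E_m$ is isomorphic to $l^p(X)$ for
some $1<p\le2$. Hence $E$ is separable and reflexive.

To prove (b), let $\phi=(\phi_m)$ be an $E$-valued polynomial, and put
$u=\phi(0)$ and $v=\phi'(0)$. We apply in turn the convexity of the norm of
$Z$, Lemma~\ref{lem:convex} and Lemma~\ref{lem:Z}(2):
\begin{align*}
 \int_\T\|\phi\|
 &\ge\Bigl\|\Bigl(\int_\T\|\phi_m\|\Bigr)_m\Bigr\|_Z\\
 &\ge\Bigl\|\Bigl(\bigl(\|u_m\|^r+c_r\|v_m\|^r\bigr)^{1/r}\Bigr)_m\Bigr\|_Z
 \ge\bigl(\|u\|^r+c_r\|v\|^r\bigr)^{1/r}.
\end{align*}

It remains to embed $X$. Fix $x_0\in X$, and let $\Phi(x)$ be the sequence all
of whose entries equal $\delta_x-\delta_{x_0}$. We use
Lemma~\ref{lem:block}(1) for $m<d(x,y)$ and Lemma~\ref{lem:block}(3) for the
other $m$. This gives
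\[
 \sum_m\|\delta_x-\delta_y\|_{E_m}\le4\,d(x,y)+3 .
\]
Thus $\Phi$ takes values in $E$, and $\|\Phi(x)-\Phi(y)\|\le4\,d(x,y)+3$. If
$d(x,y)\ge\max\{D_1,\dots,D_M\}$, then Lemma~\ref{lem:block}(4) and
Lemma~\ref{lem:Z}(2) give
\[
 \|\Phi(x)-\Phi(y)\|\ge\tfrac12\|e_1+\dots+e_M\|_Z\ge\tfrac12\sqrt M .
\]
So $\Phi$ is a uniform embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use Pisier's theorem \cite{pis}: a Banach space has no type greater than
$1$ if and only if it contains $2$-isomorphic copies of $l^1_N$ for all $N$.

Assume (1), and apply Theorem~\ref{thm:metric} with $\omega/4$. A real
$n$-dimensional subspace of $E$ lies in a complex subspace of dimension at
most $n$. As a real space, complex $L^1$ embeds isometrically into real $L^1$,
because $|z|=\frac\pi2\int_\T|\operatorname{Re}(\zeta z)|\,d\zeta$. Every
finite-dimensional subspace of real $L^1$ embeds almost isometrically into
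some $l^1_N$, and $l^1_N$ is $2$-isomorphic to a subspace of $Y$. This proves
(2).

Conversely, suppose that (2) holds and that $Y$ has type $t>1$. By \cite{laf}
there is a bounded geometry space $X$ which embeds uniformly into no Banach
space of type greater than $1$. Let $E$ be the target given by (2) for $X$ and
$\omega(n)=\log n$. For large $n$, a random signed sum of $n$ unit vectors of
$E$ has expected norm $O(n^{1/t}\log n)=o(n)$. So $E$ does not contain the
$l^1_n$ uniformly, and it has type greater than $1$. This contradicts the
choice of $X$.
\end{proof}

\section{Discrete Group Case}

The norms of the previous section are invariant under isometries, so the same
space serves for the action.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Choose a proper length function $|\cdot|$ on $\Gamma$, and put
$d(s,t)=|s^{-1}t|$. This metric is left invariant and has bounded geometry.
Construct $E=(\oplus E_m)_Z$ and $\Phi$ as in the proof of
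Theorem~\ref{thm:metric}, with the identity $e$ as base point. Then $E$ is
separable and reflexive, and satisfies (a) and (b).

Each $E_m$ is a space $l^p(\Gamma)$ with an equivalent norm. By
Lemma~\ref{lem:block}, left translation is isometric for this norm. The norm
of an element of $E$ depends only on the norms of its entries, so translating
all entries defines an isometric representation $\pi$ of $\Gamma$ on $E$. The
identity
\[
 \delta_{st}-\delta_e=s\cdot(\delta_t-\delta_e)+(\delta_s-\delta_e)
\]
shows that $\Phi(st)=\pi_s\Phi(t)+\Phi(s)$. Hence
$\alpha_s(x)=\pi_sx+\Phi(s)$ is an affine isometric action. Its orbit map at
the origin is the uniform embedding $\Phi$, so $\|\alpha_s(0)\|\to\infty$ as
$|s|\to\infty$. The action is therefore metrically proper.
\end{proof}

\begin{thebibliography}{99}

\bibitem{braga}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a and
Th.~Schlumprecht, \emph{Expanders prevent Property (H)}, arXiv:2609.22416.

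\bibitem{bg}
N.~Brown and E.~Guentner, \emph{Uniform embeddings of bounded geometry spaces
into reflexive Banach space}, Proc. Amer. Math. Soc. \textbf{133} (2005),
2045--2050.

\bibitem{cs}
P.~G. Casazza and T.~J. Shura, \emph{Tsirelson's space}, Lecture Notes in
Math. 1363, Springer, 1989.

\bibitem{cl}
L.~Cheng and C.~Liu, \emph{A coarsely and uniformly universal Banach space
with finite cotype}, arXiv:2612.09743.

\bibitem{dgt}
W.~J. Davis, D.~J.~H. Garling and N.~Tomczak-Jaegermann, \emph{The complex
convexity of quasi-normed linear spaces}, J. Funct. Anal. \textbf{55} (1984),
110--150.

\bibitem{emn}
A.~Eskenazis, M.~Mendel and A.~Naor, \emph{Nonpositive curvature is not
coarsely universal}, Invent. Math. \textbf{217} (2019), 833--886.

\bibitem{hp}
U.~Haagerup and G.~Pisier, \emph{Factorization of analytic functions with
values in non-commutative $L_1$-spaces and applications}, Canad. J. Math.
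\textbf{41} (1989), 882--906.

\bibitem{j1}
W.~B. Johnson, \emph{A reflexive Banach space which is not sufficiently
Euclidean}, Studia Math. \textbf{55} (1976), 201--205.

\bibitem{j2}
W.~B. Johnson, \emph{Banach spaces all of whose subspaces have the
approximation property}, Special topics of applied mathematics (Bonn, 1979),
North-Holland, 1980, 15--26.

\bibitem{kal}
N.~J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their
applications}, Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{laf}
V.~Lafforgue, \emph{Propri\'et\'e (T) renforc\'ee banachique et transformation
de Fourier rapide}, J. Topol. Anal. \textbf{1} (2009), 191--206.

\bibitem{lt}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer,
1979.

\bibitem{oz}
N.~Ozawa, \emph{A note on non-amenability of $B(\ell_p)$ for $p=1,2$},
Internat. J. Math. \textbf{15} (2004), 557--565.

\bibitem{pis}
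G.~Pisier, \emph{Sur les espaces de Banach qui ne contiennent pas
uniform\'ement de $l^1_n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{277}
(1973), 991--994.

\bibitem{vu}
D.~Vukoti\'c, \emph{The isoperimetric inequality and a theorem of Hardy and
Littlewood}, Amer. Math. Monthly \textbf{110} (2003), 532--536.

\bibitem{xu}
Q.~Xu, \emph{Convexit\'es uniformes et in\'egalit\'es de martingales}, Math.
Ann. \textbf{287} (1990), 193--211.

\bibitem{yu}
G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a
uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000),
201--240.

\end{thebibliography}

\end{document}
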